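\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{example}[teo]{Example}

\title[Conjugate and focal points of generic metrics]{Conjugate and focal points of generic semi-Riemannian metrics and of generic vacuum spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for an open and dense set of semi-Riemannian metrics, conjugate and focal points are isolated along every geodesic. We also prove, in a sharp form, the conjecture of Javaloyes and Piccione that conjugate points are generically nondegenerate and of multiplicity one. Finally, among spatially compact solutions of the vacuum Einstein equations without a causal Killing field, we show that the generic one has isolated conjugate and focal points and satisfies the generic condition of Hawking and Penrose.
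\end{abstract}

\maketitle

\section{Introduction}

Along a Riemannian geodesic, or a causal Lorentzian one, conjugate and focal points form a discrete set, and the classical comparison theorems are statements about their number. In the remaining cases discreteness fails. Helfer \cite{Hel} found a geodesic with a whole interval of conjugate points, and Piccione and Tausk \cite{PT} showed that an arbitrary compact set can occur. For this reason Javaloyes and Piccione \cite{JP} stated their comparison results in terms of the Maslov index. They also conjectured \cite[Section~5]{JP} that, given a countable set of initial velocities, a generic metric has only nondegenerate conjugate points of multiplicity one along the corresponding geodesics.

The genericity results available in indefinite signature concern a single Jacobi equation (see \cite{MPT,PT}) or one boundary condition at a time: a given point is generically not conjugate to a given point, nor focal to a given submanifold (see \cite{BJP,BG}). As far as we know, accumulation along \emph{all} the geodesics of an indefinite metric has been excluded only under analyticity or other special assumptions. Moreover, the usual perturbations, which go back to the Riemannian theory (see \cite{Wei,KT}), are compactly supported and destroy the Einstein equations. Thus they say nothing about the solutions of those equations.

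In this paper we prove three results. First, for an open and dense set of metrics, along every geodesic and for every initial submanifold, focal points have order bounded by an explicit constant depending only on the dimension (Theorem~\ref{thm:tame}). They are therefore isolated, and their number is bounded above in terms of the length and below in terms of the Maslov index (Corollary~\ref{cor:count}). Second, the conjecture of \cite{JP} holds, and the countable set can be replaced by any $\sigma$-compact set of zero length (Theorem~\ref{thm:simple}). It cannot be replaced by an arc.

Third, the bound on the order is generic \emph{within the class of vacuum spacetimes} with compact Cauchy surfaces, for any cosmological constant and with no assumption on the mean curvature of the data (Theorem~\ref{thm:vacuum}). The only data left out have zero cosmological constant and a causal Killing field. The same theorem shows that the generic condition of the Hawking--Penrose singularity theorem \cite{HE} holds for generic vacuum data. The earlier results on this condition known to us \cite{Ler,BH,Lar} are either pointwise or do not preserve the field equations. Along the way we show that data without Killing fields are dense; on compact manifolds this was known for nearly constant mean curvature \cite{BCS}.

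The paper is organized as follows. In Section~\ref{sec:prel} we define the order of a focal instant and study the Jacobi equation near the light cone. Section~\ref{sec:codim} contains the central estimate: the jets of Jacobi operators that admit a focal instant of high order have high codimension, even when the trace is prescribed. The first two results are proved in Section~\ref{sec:generic}. In Section~\ref{sec:vacuum} we construct enough perturbations of a vacuum spacetime to apply the same estimate. Section~\ref{sec:final} collects some remarks and open questions.

\section{Preliminaries}\label{sec:prel}

\subsection{Morse--Sturm systems}
Let $E$ be a real vector space of dimension $m$ with a nondegenerate symmetric form $\la\cdot,\cdot\ra$, and let $\Sym(E)$ be the space of symmetric operators. A \emph{system} is an equation $J''=R(t)J$ with $R(t)\in\Sym(E)$ smooth. Its \emph{$r$-jet} is $(R_0,\dots,R_r)$, where $R_j=R^{(j)}(0)$.

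Let $\Lambda$ be the Lagrangian Grassmannian of $E\oplus E$ for the symplectic form $\la v_2,w_1\ra-\la v_1,w_2\ra$. It is a compact algebraic manifold of dimension $\frac12m(m+1)$. A basis of $L\in\Lambda$, taken as initial data at $t=0$, gives a matrix solution $J_L(t):\R^m\to E$. We denote by $\ord(R,L)$ the order of vanishing of $\det J_L$ at $0$. The condition $\ord(R,L)>r$ is closed and algebraic in $L$ and the $r$-jet of $R$.

\begin{lem}\label{lem:order}
Write $J=J_L$.
\begin{itemize}
\item[(a)] $\ord(R,L)=1$ if and only if $\ker J(0)$ is a line $\R c$ and $w=J'(0)c$ satisfies $\la w,w\ra\ne0$.
\item[(b)] If $N\ge2$ and $\ord(R,L)>m(N-1)$, there is an $\R^m$-valued polynomial $c$ of degree less than $N$ with $c(0)\neq0$ and $J(t)c(t)=O(t^N)$. For any such $c$, the vector $w=J'(0)c(0)$ is nonzero and null.
\end{itemize}
In particular, $\ord(R,L)\le m$ if $E$ is definite.
\end{lem}
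\begin{proof}
If $0\ne c\in\ker J(0)$, then $w=J'(0)c$ is nonzero, and it is orthogonal to the image of $J(0)$ because $L$ is Lagrangian. The order is $1$ exactly when the kernel is a line and $w$ is not in that image, which is then $w^\perp$. This proves (a).

For (b), write $J=U\,\mathrm{diag}(t^{e_i})\,V$ with $U,V$ invertible over $\R[[t]]$ and $e_i\le\infty$. Some $e_i$ is at least $N$, and we truncate the $i$-th column of $V^{-1}$. Finally, $w=-J(0)c'(0)$ lies in the image of $J(0)$, so it is null.
\end{proof}

\subsection{Geodesics and tame vectors}
Let $(M,g)$ be a smooth semi-Riemannian manifold of dimension $n\ge3$, with $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Lengths $|\cdot|$ refer to an auxiliary Riemannian metric. For $v\ne0$ let $\gamma_v$ be the geodesic with initial velocity $v$. Set $E_v=v^\perp$ if $v$ is not null, and $E_v=v^\perp/\R v$ if it is null. By parallel transport, $X\mapsto R(\dot\gamma_v,X)\dot\gamma_v$ defines a curve $R_v(t)\in\Sym(E_v)$, the \emph{Jacobi operator}.

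Let $\mathcal P$ be a nondegenerate submanifold, possibly a point, orthogonal to $v$ at $\gamma_v(0)$. The $\mathcal P$-Jacobi fields orthogonal to $\dot\gamma_v$ project onto a Lagrangian space of solutions of $J''=R_vJ$. In the null case they form a space of dimension $n-1$, and the kernel of the projection is spanned by $t\dot\gamma_v$. If $J$ is the corresponding matrix solution, an instant $t\neq0$ is $\mathcal P$-focal exactly when $\det J(t)=0$, and its multiplicity is $\dim\ker J(t)$. Its \emph{order} is the order of this zero, and is at least the multiplicity. We call the instant \emph{simple} if its order is $1$. By Lemma~\ref{lem:order}(a), this means that it has multiplicity one and is nondegenerate in the sense of \cite{JP}.

From now on we fix
\begin{equation}\label{eq:kappa}
m=n-1,\qquad N=2n+3m+\tfrac12m(m+1),\qquad\kappa=m(N-1).
\end{equation}

\begin{defin}
The \emph{system of $v$} is $R_v$ on $E_v$ if $v$ is not null. A null vector has two systems, given by $R_v\oplus0$ on $E_v\oplus\R$ with either sign of the metric on $\R$. We call $v$ \emph{tame} if $\ord(R,L)\le\kappa$ for each system $R$ of $v$ and each Lagrangian $L$. The metric is \emph{tame} if all nonzero vectors are tame.
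\end{defin}

Tameness is invariant under rescaling of $v$. For a tame metric every focal instant has order at most $\kappa$; in the null case, add a constant solution in the extra direction. The reason for that direction is the following lemma.

\begin{lem}\label{lem:limit}
Let $v_i\to v\ne0$, and let $g_i\to g$ in $C^{r+2}$ near the base point of $v$. Choose a $g_i$-system of each $v_i$. Then a subsequence converges in $C^r$ near $t=0$, in suitable orthonormal frames, to a system of $v$. In particular, tameness of $v$ is an open condition on $(g,v)$ for the $C^{\kappa+2}$ topology.
\end{lem}
\begin{proof}
The convergence is clear if $v$ is not null or if all the $v_i$ are null. Assume then that $q_i=g_i(v_i,v_i)\to0$ with a fixed sign, and choose $u$ with $g(u,v)=1$. The planes $\Pi_i=\mathrm{span}(v_i,u)$ are nondegenerate for large $i$, and $\Pi_i^\perp$ converges to a copy of $E_v$.

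We have $v_i^\perp=\Pi_i^\perp\oplus\R\tilde e_i$, where $\tilde e_i=g_i(u,v_i)v_i-q_iu$, and $g_i(\tilde e_i,\tilde e_i)=-q_i(1+o(1))$. So the normalized vector $e_i$ equals $O(|q_i|^{1/2})u$ modulo $v_i$. The form $g(R(\dot\gamma,\cdot)\dot\gamma,\cdot)$ annihilates $\dot\gamma$. Hence all the entries of $R_{v_i}$ that involve $e_i$ tend to $0$, and the limit is $R_v\oplus0$. The last statement follows from the compactness of $\Lambda$.
\end{proof}

\subsection{Transversality and category}
We write $\mathcal H^c$ for Hausdorff measure.

\begin{lem}\label{lem:avoid}
Let $A\subset\R^q$ be open, and let $F:A\times X\to Y$ be a smooth map with $\partial_aF$ everywhere surjective. Let $W\subset Y$ be a countable union of submanifolds of codimension at least $c$, and let $K\subset X$ be compact with $\mathcal H^c(K)=0$. Then, for almost every $a$, the set $F(a,\cdot)^{-1}(W)$ misses $K$ and is a countable union of submanifolds of codimension at least $c$.
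\end{lem}
\begin{proof}
The second assertion is the parametric transversality theorem. For the first, $F^{-1}(W)$ is covered by countably many smooth graphs $a'=\Theta(a'',x)$, where $a=(a',a'')$ is a splitting of the coordinates with $a'\in\R^c$. Each set $\Theta(a'',K)$ is Lebesgue null, and Fubini's theorem applies.
\end{proof}

Spaces of metrics carry the Whitney $C^\infty$ topology, for which they are Baire spaces. We will use the following remark twice.
\begin{itemize}
\item[($*$)] Let $\mathcal G_i\subset\mathcal O_i$ be countably many open sets, with $\mathcal G_i$ dense in $\mathcal O_i$. Then each $\mathcal O_i\setminus\mathcal G_i$ is nowhere dense. So a generic element belongs to $\mathcal G_i$ whenever it belongs to $\mathcal O_i$.
\end{itemize}

\section{An estimate on the codimension of focal instants of high order}\label{sec:codim}

Call a subspace $\mathcal T\subset\Sym(E)$ \emph{transitive} if $\mathcal Tw=E$ for all $w\ne0$. Clearly $\Sym(E)$ is transitive. So is the space of trace-free operators, if $\dim E\ge3$ or if $E$ is a definite plane. Indeed, if $z\perp\mathcal Tw$, then $z\otimes w+w\otimes z$ is a multiple of the inverse metric. This tensor has rank at most $2$, and is indefinite when the rank is $2$. So the multiple is zero, and $z=0$.

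\begin{prop}\label{prop:codim}
Let $E=E_1\oplus E_0$ be an orthogonal sum of dimension $m$, with $\dim E_0\le1$. Let $\mathcal T\subset\Sym(E_1)$ be transitive and let $R_*\in\Sym(E_1)$. Regard $\mathcal J=(R_*+\mathcal T)\times\mathcal T^\kappa$ as a space of $\kappa$-jets of systems on $E$ which vanish on $E_0$. Then
\[W=\big\{R\in\mathcal J:\ \ord(R,L)>\kappa\ \text{for some }L\in\Lambda\big\}\]
is a semialgebraic set of codimension at least $2n$ in $\mathcal J$.
\end{prop}
\begin{proof}
The set $W$ is the projection of an algebraic set. Identify jets with polynomials, and work in finitely many charts of $\Lambda$, over which a basis of $L$ is chosen algebraically. Let $\widetilde W$ be the set of triples $(R,L,c)$, where $c$ is a polynomial of degree less than $N$ with $c(0)\ne0$, such that $J_Lc=O(t^N)$. By Lemma~\ref{lem:order}(b), the projection of $\widetilde W$ contains $W$. We claim that the map
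\[(R,L,c)\longmapsto J_Lc\bmod t^N\]
has rank at least $m(N-3)$ at each point of $\widetilde W$.

Write $J=J_L$ and $w=J'(0)c(0)$. Varying $R$ in the direction $t^jT$, with $T\in\mathcal T$ and $0\le j\le N-4$, gives
\[\delta J(t)=\int_0^t\big((t-s)I+O(t^3)\big)\,s^j\,TJ(s)\,\mathrm ds,\]
which takes values in $E_1$. Since $J(t)c(t)=O(t^2)$, Taylor's formula at $t$ gives $J(s)c(t)=(s-t)w+O(t^2)$ for $s$ between $0$ and $t$. Therefore
\[\delta J(t)c(t)=-t^{j+3}\Big(\int_0^1(1-s)^2s^j\,\mathrm ds\Big)Tw+O(t^{j+4}).\]
The vector $w$ is nonzero and null, so its component in $E_1$ is nonzero. By transitivity, these variations span all the $E_1$-valued polynomials divisible by $t^3$, modulo $t^N$.

If $\dim E_0=1$, the $E_0$-component of $J(t)$ is $\alpha+t\beta$ for two linear forms $\alpha,\beta$ on $\R^m$. They are not both zero, since a Lagrangian cannot lie in $E_1\oplus E_1$. Varying $c$, we then obtain every multiple of $t$ in the $E_0$-component. This proves the claim.

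It follows that $\dim\widetilde W\le\dim\mathcal J+\dim\Lambda+mN-m(N-3)$. The group of units of $\R[t]/(t^N)$ acts freely on $c$ and preserves $\widetilde W$, so the nonempty fibers of $\widetilde W\to\mathcal J$ have dimension at least $N$. Hence $W$ has codimension at least $N-3m-\dim\Lambda=2n$.
\end{proof}

Let now $g_a$, for $a$ near $0\in\R^q$, be a smooth family of metrics with $g_0=g$. The bundle maps $A_a=(g^{-1}g_a)^{-1/2}$ are isometries from $g$ to $g_a$. Let $X$ be either the manifold $\{g(v,v)=\pm1\}$ or the manifold $\{g(v,v)=0,\ |v|=1\}$. For $v\in X$, let $F(a,v)\in\Sym(E_v)^{\kappa+1}$ be the $\kappa$-jet of the Jacobi operator of $g_a$ along $A_av$, pulled back by $A_a$. The derivative of $F$ at $a=0$ is a linear function $\dot F_v(\dot g)$ of the variation $\dot g$ of the metric.

\begin{cor}\label{cor:perturb}
Let $\mathcal T_v=\Sym(E_v)$. Alternatively, assume that $n\ge4$, that the $g_a$ are Lorentzian with $\Ric=\lambda g_a$ for a fixed $\lambda$, and let $\mathcal T_v$ be the space of trace-free operators. Let $C\subset X$ be compact, and suppose that the vectors $\dot F_v(\partial_{a_i}g_a|_{a=0})$ span $\mathcal T_v^{\kappa+1}$ for every $v\in C$. Then, for almost every small $a$, each vector of $A_aC$ is $g_a$-tame and its Jacobi operator has nonzero $\kappa$-jet.
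\end{cor}
\begin{proof}
In the Einstein case the Jacobi operator has constant trace $-\lambda g(v,v)$. So in both cases, using local orthonormal frames of $E_v$, the map $F$ takes values in a space $\mathcal J$ as in Proposition~\ref{prop:codim}, with $E_1=E_v$. Its derivative $\partial_aF$ is surjective near $\{0\}\times C$. The set $W$ and the zero jet have codimension at least $2n>\dim X$, and Lemma~\ref{lem:avoid} applies.
\end{proof}

The spanning condition will be checked with the following computation.

\begin{lem}\label{lem:leading}
Let $v\in T_pM\cap X$. Let $\eta$ be a complex linear form with $\eta(v)=1$, and let $T$ be a complex symmetric bilinear form with $T(v,\cdot)=0$. Suppose that, in coordinates centered at $p$,
\[\dot g=\mathrm{Re}\big(\eta(x)^{j+2}\,T\big)+O(|x|^{j+3}).\]
Then the components of $\dot F_v(\dot g)$ of index less than $j$ vanish, and the one of index $j$ is the operator associated with the form $\frac12(j+2)!\,\mathrm{Re}\,T$.
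\end{lem}
\begin{proof}
Let $P$ be the leading term of $\dot g$. The variations of $R,\dots,\nabla^{j-1}R$ vanish at $p$. The variation of $g\big((\nabla^j_{v,\dots,v}R)(v,Y)v,Z\big)$ is $\partial_v^j$ applied to
\begin{equation}\label{eq:linR}
\tfrac12\big(\partial_v^2P(Y,Z)+\partial_Y\partial_ZP(v,v)-\partial_v\partial_YP(v,Z)-\partial_v\partial_ZP(v,Y)\big).
\end{equation}
Here only the first term is nonzero.
\end{proof}

\section{Genericity results for conjugate and focal points}\label{sec:generic}

\subsection{Isolated focal points}

\begin{teo}\label{thm:tame}
The tame metrics form an open and dense subset of the space of semi-Riemannian metrics of a given index on $M$. The same holds in the space of Lorentzian metrics on $\R\times S$ for which $\partial_t$ is a timelike Killing field, topologized as sections over $S$.
\end{teo}
\begin{proof}
By Lemma~\ref{lem:limit}, tameness of all the vectors over a compact set $Q$ is a $C^{\kappa+2}$-open condition near $Q$. A locally finite cover by compact sets gives openness. By Baire's theorem, it remains to show that tameness over $Q$ is dense.

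Apply Lemma~\ref{lem:leading} with $T$ real and $0\le j\le\kappa$. It shows that $\dot F_v$ maps the compactly supported variations onto $\Sym(E_v)^{\kappa+1}$. For a compact set $C\subset X$, finitely many variations $\dot g_i$ suffice for all $v\in C$. So Corollary~\ref{cor:perturb} applies to $g_a=g+\sum a_i\dot g_i$. We use it twice.

\emph{Step 1.} Let $C$ be the set of null vectors of length $1$ over $Q$. After an arbitrarily small perturbation, all the null vectors over $Q$ are tame.

\emph{Step 2.} By Lemma~\ref{lem:limit}, all the vectors over $Q$ in some conical neighborhood of the null cone are now tame, for all nearby metrics. Let $C$ be the compact set of vectors over $Q$ with $g(v,v)=\pm1$ that lie outside a smaller open conical neighborhood. A second small perturbation makes all the vectors over $Q$ tame.

In the stationary case it suffices to take $Q\subset\{0\}\times S$. Timelike vectors are always tame, because $E_v$ is definite, so we omit them from $C$. Any other $v$ is not parallel to $\partial_t$. Thus we can choose $\eta$ with $\eta(\partial_t)=0$, and then take the variations independent of $t$.
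\end{proof}

In the stationary case, discreteness was asked about in \cite{GMPT}; the theorem gives it for generic metrics.

We can now count focal points. Let $\ell$ be the path of Lagrangians associated with a geodesic, and let $\mu_{L_0}$ and $\mu_{L_{\mathcal P}}$ be the Maslov indices relative to its initial point and to $\mathcal P$. By \cite[Proposition~4.3]{JP}, they differ by at most $\dim\mathcal P$ on every subinterval.

\begin{cor}\label{cor:count}
Let $g$ be tame and let $Q\subset M$ be compact. There is $\delta>0$ with the following property. Let $\gamma:[0,b]\to M$ be any geodesic and $\mathcal P$ any nondegenerate submanifold orthogonal to it at $\gamma(0)$. Let $I\subset\left]0,b\right]$ be a compact interval with $\gamma(I)\subset Q$. Then the number $\nu$ of $\mathcal P$-focal instants in $I$, counted with multiplicity, satisfies
\[\big|\mu_{L_0}(\ell|_I)\big|-\dim\mathcal P\ \le\ \nu\ \le\ \kappa\big(1+\delta^{-1}\mathrm{length}(\gamma|_I)\big).\]
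\end{cor}
\begin{proof}
For the upper bound, it suffices to show that sufficiently short arcs in $Q$ contain at most $\kappa$ focal instants, counted with order. Otherwise there are vectors $v_i\to v$ of length $1$, and Lagrangians $L_i$ for systems of $v_i$, such that $\det J_{L_i}$ has $\kappa+1$ zeros tending to $0$. By Lemma~\ref{lem:limit} we may assume that the systems and the Lagrangians converge. By Rolle's theorem the limit has order greater than $\kappa$, a contradiction.

An isolated focal instant contributes to $\mu_{L_{\mathcal P}}$ at most its multiplicity in absolute value. So $|\mu_{L_{\mathcal P}}(\ell|_I)|\le\nu$, which gives the lower bound.
\end{proof}

\subsection{Simple conjugate points}
The first assertion below, for countable $Z$, is the conjecture of \cite{JP}.

\begin{teo}\label{thm:simple}
Let $Z\subset TM$ be $\sigma$-compact, with $\mathcal H^1(Z)=0$. For a residual set of metrics of a given index, all the conjugate points along all the geodesics $\gamma_v$ with $v\in Z$ are simple. For a residual set of metrics, the same holds for Lebesgue almost every $v\in TM$.
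\end{teo}
\begin{proof}
We may assume that $Z$ contains no zero vectors. The cone $Z^*=\{tv:v\in Z,\ t>0\}$ is $\sigma$-compact, and $\mathcal H^2(Z^*)=0$. A \emph{period} of $\gamma_w$ is a number $T>0$ with $\dot\gamma_w(T)=w$. We consider three conditions on pairs $(g,w)$, each consisting of a domain and a bad subset.
\begin{itemize}
\item[(0)] The domain consists of all $w\ne0$, and $w$ is bad if it is null.
\item[(1)] The domain consists of the non-null $w$ such that $\gamma_w$ is defined on $[0,1]$ and has no period in $]0,\frac34]$. Here $w$ is bad if $\gamma_w(1)=\gamma_w(0)$.
\item[(2)] The domain is as in (1), with no period in $]0,1]$. Here $w$ is bad if $t=1$ is a conjugate instant that is not simple.
\end{itemize}
The domains are open, because periods are locally bounded away from $0$. The bad sets are relatively closed.

We claim that near each bad pair the bad set is the preimage of a finite union of submanifolds, under a map whose derivative along compactly supported variations of $g$ is surjective. The codimension is $1$ in case (0), where the claim is obvious, and at least $2$ in the other cases.

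Write $\gamma=\gamma_w$, and suppose that $\gamma(s)=\gamma(t)$ with $s\ne t$. If the two velocities are parallel, they agree up to sign. Opposite signs would force $\dot\gamma$ to vanish at the midpoint, so $|t-s|$ is a period. If they are not parallel, the pair $(s,t)$ is isolated. Hence there are finitely many such pairs in case (2), and finitely many with $s\in[\frac25,\frac35]$ in case (1).

In both cases we find a compact interval $I\subset\left]0,1\right[$ on which $\gamma$ is an embedding and does not meet the rest of $\gamma([0,1])$. In case (2) we take $I$ close to $0$, so that it contains no conjugate instant. Use Fermi coordinates $(t,x)$ along $\gamma|_I$, with $x\in E_w$. We consider variations $\dot g=\Theta(t,x)\,\mathrm dt^2$, supported in the interior of $I$ and cut off for small $x$.

\emph{Case} (1). The variation $Y$ of the geodesic has zero initial data. For $\Theta=2\la f(t),x\ra$ it solves $Y''=R_wY+f$. Hence
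\[\la Y(1),J'(1)\ra=-\int_I\la f,J\ra\,\mathrm dt\]
for every normal Jacobi field $J$ with $J(1)=0$. A nonzero $J$ cannot vanish on an interval, so $Y(1)$ takes all normal values. For $\Theta=\phi(t)$ we get $g(Y(1),\dot\gamma(1))=-\frac12\int\phi$. Thus the map $\gamma_w(1)-\gamma_w(0)$, computed in a chart, has surjective derivative, and the codimension is $n$.

\emph{Case} (2). Take $\Theta=\la T(t)x,x\ra$ with $T(t)\in\Sym(E_w)$. The geodesic and the parallel transport along it do not change, and by \eqref{eq:linR} the variation of $R_w$ is $T$. Consider the Lagrangian
\[L=\big\{(J(1),J'(1)):J''=R_wJ,\ J(0)=0\big\}\in\Lambda.\]
Its variation, seen as a quadratic form on $L$, is $J\mapsto\pm\int_I\la TJ,J\ra\,\mathrm dt$. Evaluation $J\mapsto J(t)$ is an isomorphism for $t\in I$, so every quadratic form is obtained.

The bad Lagrangians are of two kinds. Those which meet $0\oplus E_w$ in dimension at least $2$ have codimension $3$. Those which meet it in a null line have codimension $2$: the Lagrangians meeting it in a line form a hypersurface, and the line depends submersively on $L$, by equivariance under $\mathrm{GL}(E_w)$. This proves the claim.

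Write $Z$ (for condition (0)) and $Z^*$ (for (1) and (2)) as countable unions of compact sets, and intersect these with the closed balls of a countable basis. For each resulting compact set $K$, let $\mathcal O_K$ be the open set of metrics for which $K$ lies in the domain. Let $\mathcal G_K\subset\mathcal O_K$ be the open subset for which $K$ has no bad vector. Given $g\in\mathcal O_K$, finitely many variations give surjectivity near all the bad vectors of $K$. So $\mathcal G_K$ is dense in $\mathcal O_K$ by Lemma~\ref{lem:avoid}.

By ($*$), for generic $g$ none of these vectors is bad. By (0), no $v\in Z$ is null. None is periodic, since otherwise $Tv$ would be bad for (1), where $T$ is the least period. Thus (2) applies to every $w\in Z^*$ in the domain of the exponential map, which proves the first assertion.

For the second, let $K$ range over a countable basis of closed balls in $TM\setminus0$. For conditions (1) and (2), let $B_K(g)$ be the projection to the sphere bundle of the set of bad vectors in $K$. This set is compact, and its measure is an upper semicontinuous function of $g\in\mathcal O_K$. By Lemma~\ref{lem:avoid}, for a dense set of $g$ the bad vectors lie in countably many submanifolds of codimension at least $2$, and then the measure is zero. Apply ($*$) to the open sets where the measure is less than $1/i$. Since the null directions also have measure zero, we conclude as before.
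\end{proof}

\begin{example}
The theorem fails when $Z$ is an arc, in every indefinite signature with $n\ge4$. On $\R^2$ with $\la x,x\ra=x_1^2-x_2^2$, consider the symmetric operators
\[S_\sigma=\begin{pmatrix}20+\sigma&1\\-1&20-\sigma\end{pmatrix},\]
whose eigenvalues are $\lambda_\pm=20\pm\sqrt{\sigma^2-1}$. Near $x=0$ take the metric
\[\big(\pm1-\la S_\sigma x,x\ra\big)\mathrm dt^2+\la\mathrm dx,\mathrm dx\ra\pm\mathrm d\sigma^2,\]
multiplied by a flat factor if $n>4$. The $t$-lines in $\{x=0\}$ are geodesics, and their conjugate instants are the positive zeros of $\sin(\sqrt{\lambda_+}\,t)\sin(\sqrt{\lambda_-}\,t)$.

For $\sigma\in[0,2]$ the instant $t=1$ is never conjugate. In $]0,1]$ there is no conjugate instant for $\sigma=0$, and there are two simple ones for $\sigma=2$. These three facts persist for all nearby metrics, keeping the same arc of initial velocities. If all the conjugate instants were simple, their number would not depend on $\sigma$.
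\end{example}

\section{Genericity among vacuum spacetimes}\label{sec:vacuum}

\subsection{Initial data}
Let $\Sigma$ be a closed connected manifold of dimension $n-1\ge3$, and let $\lambda\in\R$. \emph{Vacuum data} are the smooth zeros $u=(h,k)$ of the constraint map
\[\Phi(h,k)=\Big(\mathrm{Scal}_h-|k|^2+(\tr\,k)^2-(n-2)\lambda,\ \ 2(\dv\,k-\mathrm d\,\tr\,k)\Big).\]
They form a Baire space in the $C^\infty$ topology. We denote by $(M_u,g_u)$ the maximal globally hyperbolic development, which satisfies $\Ric=\lambda g_u$. Every point of it lies on a smooth spacelike Cauchy surface \cite{BS}. We use three standard facts (see \cite{Mon,FMM,FH,Rin}).
\begin{itemize}
\item[(E1)] The elements $\xi=(\rho,Y)$ of $\mathcal K=\ker D\Phi_u^*$, called \emph{KIDs}, are up to sign the normal and tangential parts of the Killing fields of $M_u$.
\item[(E2)] On a spacelike Cauchy surface, each smooth element of $\ker D\Phi$ is induced by a smooth solution of the linearized Einstein equations. This solution is unique up to a Lie derivative of the metric.
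\item[(E3)] Each compact subset of $M_u$ lies in an open set $U$, having $\Sigma$ as a Cauchy surface, which embeds in $M_{u'}$ for all $u'$ near $u$. The embeddings are the identity on $\Sigma$, and the induced metrics on $U$ converge smoothly to $g_u$ as $u'\to u$. For a smooth family of data they form a smooth family.
\end{itemize}
Up to constant factors, the two components of $D\Phi^*\xi$ are
\begin{equation}\label{eq:kid}
\nabla^2\rho-(\Delta\rho)h+O(\rho,Y,\nabla Y),\qquad\mathcal L_Yh-2(\dv\,Y)h+O(\rho),
\end{equation}
where $O(\cdot)$ denotes linear terms with smooth coefficients. Both leading operators have injective symbol. If $D\Phi^*\xi=0$, differentiating the second equation shows that $s=(\rho,\nabla\rho,Y,\nabla Y)$ satisfies a system $\nabla s=\mathcal As$ with $\mathcal A$ smooth on $\Sigma$.

Call a nonzero KID \emph{causal} if $\rho\ge|Y|$ on $\Sigma$. There are none when $\lambda\ne0$. Indeed, for a Killing field $\xi$ the form $\Ric(\xi,\cdot)$ is a multiple of the codifferential of $\mathrm d\xi^\flat$, so its flux through $\Sigma$ vanishes and $\lambda\int_\Sigma\rho=0$.

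We also need a right inverse of $D\Phi$, which we construct as in \cite{CS}. Let $\mathbb LV$ be the trace-free part of $\mathcal L_Vh$. The operator $(\phi,V)\mapsto D\Phi(\phi h,\mathbb LV)$ is a second order elliptic system, with principal part $(-(n-2)\Delta\phi,\,2\,\dv\,\mathbb LV)$. So $D\Phi$ has closed range $\mathcal K^\perp$, and $\mathcal K$ is finite dimensional. Let $\Pi$ be the $L^2$ projection onto $\mathcal K$. Adding finitely many smooth variations to those of the form $(\phi h,\mathbb LV)$, we obtain an operator $G$ with
\[D\Phi\circ G=I-\Pi,\qquad G:H^s\to H^{s+2}\times H^{s+1}\ \text{bounded for all }s.\]

Let $\dot u_1,\dots,\dot u_q\in\ker D\Phi$ be smooth. The implicit function theorem gives $\zeta(a)\in\mathcal K^\perp$, with $\zeta(a)=O(|a|^2)$, such that
\begin{equation}\label{eq:family}
u_a=u+\textstyle\sum a_i\dot u_i+G\zeta(a)\quad\text{satisfies}\quad\Phi(u_a)\in\mathcal K.
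\end{equation}
This is a quasilinear elliptic system for $(\phi,V)$, so $u_a$ is a smooth family of smooth tensors. If $\mathcal K=0$, it is a family of vacuum data with the prescribed derivatives. The condition $\mathcal K=0$ means that $D\Phi$ is surjective, so it is open.

\subsection{Removing the Killing fields}
When $\mathcal K\ne0$ there is a quadratic obstruction \cite{FMM}. We cancel it with high frequency waves \cite{Isa}, whose energy can have either sign where a Killing field is spacelike (compare \cite{Fri}).

\begin{prop}\label{prop:kids}
Vacuum data without causal KIDs are $C^\infty$ limits of vacuum data without KIDs.
\end{prop}
\begin{proof}
Assume $\mathcal K\neq0$. Define a quadratic map $\mathcal Q$ with values in $\mathcal K^*$ by
\[\mathcal Q(\dot u)(\xi)=\tfrac12\int_\Sigma\la\xi,D^2\Phi(\dot u,\dot u)\ra.\]
Integration by parts shows that it is continuous on $H^1\times L^2$. In \eqref{eq:family}, identifying $\mathcal K$ with $\mathcal K^*$, we have $\Phi(u_a)=\mathcal Q(\sum a_i\dot u_i)+O(|a|^3)$.

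Suppose that $a\mapsto\mathcal Q(\sum a_i\dot u_i)$ has a regular zero. The maps $a\mapsto\varepsilon^{-2}\Phi(u_{\varepsilon a})$ converge to it locally in $C^1$. So $a\mapsto\Phi(u_a)$ has regular zeros arbitrarily close to $0$. At such a zero, the map $(a,\zeta)\mapsto\Phi(u+\sum a_i\dot u_i+G\zeta)$ is a submersion. Hence $D\Phi$ is surjective and $u_a$ has no KIDs. It remains to find the $\dot u_i$.

For a unit covector $\nu$ at $x\in\Sigma$, define $q_\nu\in\mathcal K^*$ by $q_\nu(\xi)=\rho(x)+\nu(Y)$. Since there are no causal KIDs, no nonzero $\xi$ has $q_\nu(\xi)\ge0$ for all $\nu$. So $0$ is an interior point of the convex hull of finitely many $q_{\nu_i}$. We may assume that their base points $x_i$ are distinct. Then $a\mapsto\sum a_i^2q_{\nu_i}$ has a regular zero, and so does every nearby quadratic map.

Choose functions $\phi_i$ with $\mathrm d\phi_i(x_i)=\nu_i$. Choose trace-free symmetric tensors $B_i$, supported in small disjoint balls around the $x_i$, with
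\[B_i(\nabla\phi_i,\cdot)=0,\qquad\int_\Sigma|B_i|^2|\mathrm d\phi_i|^2=4.\]
This is possible because $\dim\Sigma\ge3$. For large $\tau$ set
\[w_i=\Big(\tau^{-1}\cos(\tau\phi_i)B_i,\ -\tfrac12|\mathrm d\phi_i|\sin(\tau\phi_i)B_i\Big).\]
These are bounded in $H^1\times L^2$. The terms of order $\tau$ in $D\Phi\,w_i$ vanish by the choice of $B_i$. The remaining terms are oscillating with bounded amplitude, so $D\Phi\,w_i=O(\tau^{-1})$ in $H^{-1}$. Therefore $\dot u_i=w_i-GD\Phi\,w_i$ lies in $\ker D\Phi$ and differs from $w_i$ by $O(\tau^{-1})$ in $H^1\times L^2$.

The limit of $\mathcal Q(w_i)$ can be computed with frozen coefficients. For a flat background and a variation $(\psi(s)B,\chi(s)B)$, with $s$ a unit linear coordinate and $B$ trace-free and transverse, the quadratic part of $\Phi$ is
\[|B|^2\Big(\psi\psi''+\tfrac34\psi'^2-\chi^2,\ \ \big(2(\psi\chi)'-\psi'\chi\big)\,\mathrm ds\Big).\]
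In our case $\chi=\frac12\psi'$, and $\psi'^2$ has mean $\frac12|\mathrm d\phi_i|^2$. Averaging over the oscillations gives
\[\lim_{\tau\to\infty}\mathcal Q(w_i)(\xi)=-\frac14\int_\Sigma|B_i|^2|\mathrm d\phi_i|^2\Big(\rho+\frac{\mathrm d\phi_i(Y)}{|\mathrm d\phi_i|}\Big).\]
This is close to $-q_{\nu_i}(\xi)$ if the balls are small. The $w_i$ have disjoint supports, so $\mathcal Q(\sum a_i\dot u_i)$ is close to $-\sum a_i^2q_{\nu_i}$ for large $\tau$, as required.
\end{proof}

\subsection{Linearized solutions with a prescribed leading term}
The next result replaces the cutoff functions of Section~\ref{sec:generic}. Its proof is a duality argument of Runge type.

\begin{prop}\label{prop:runge}
Let $u$ have no KIDs, and let $p\in M_u$. Let $P$ be a symmetric tensor on $T_pM_u$ whose entries are homogeneous polynomials of degree $d\ge2$, and which solves the vacuum equations linearized at the flat metric. Then the Einstein equations linearized at $g_u$ have a smooth solution $\dot g$ on $M_u$ with $\dot g=P+O(|x|^{d+1})$ at $p$.
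\end{prop}
\begin{proof}
Let $S$ be a spacelike Cauchy surface through $p$. By (E1) its data have no KIDs. In this proof $\Phi$ and $G$ refer to $S$. Take Gaussian coordinates $x=(t,y)$, where $y$ are normal coordinates on $S$ at $p$.

Integrating in $t$, we find a homogeneous polynomial vector field $V$ of degree $d+1$ such that $P_{\mu\nu}+\partial_\mu V_\nu+\partial_\nu V_\mu$ has no time components. After cutting off $V$, the tensor $\mathcal L_Vg_u$ is a linearized solution with leading term $\partial_\mu V_\nu+\partial_\nu V_\mu$. So we may assume $P_{0\mu}=0$.

Let $w$ be a smooth variation of the data which equals $(P,\frac12\partial_tP)|_{t=0}$ near $p$. Its components have degrees $d$ and $d-1$, and they solve the flat linearized constraints. Hence
\begin{equation}\label{eq:error}
D\Phi\,w=O(|y|^{d-1}).
\end{equation}
We claim that some $\dot u\in\ker D\Phi$ has the same jet as $w$ at $p$, to order $d$ in the first component and $d-1$ in the second.

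Let $\beta$ be a linear functional on these jets which vanishes on $\ker D\Phi$. We must show that $\beta(w)=0$. Consider the distribution $\xi=(\rho,Y)=\beta\circ G$. Since $I-GD\Phi$ takes values in $\ker D\Phi$, we have $\beta=D\Phi^*\xi$.

On $S\setminus\{p\}$, the distribution $\xi$ solves $D\Phi^*\xi=0$, so it is smooth there. The system $\nabla s=\mathcal As$ shows that $s$ is bounded near $p$, hence Lipschitz, and extends to a smooth solution on $S$. The extension is a KID, so it is zero. Thus $\xi$ is supported at $p$.

Suppose $\xi\neq0$, and let $r$ be its order. If $\rho$ has order $r$, the first expression in \eqref{eq:kid} has order exactly $r+2$, by injectivity of the symbol. Otherwise $Y$ has order $r$, and the second expression has order exactly $r+1$. The components of $\beta$ have orders at most $d$ and $d-1$, so $r\le d-2$ in both cases. By \eqref{eq:error}, $\beta(w)=\xi(D\Phi\,w)=0$. This proves the claim.

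Let $\dot g$ be a linearized solution inducing $\dot u$. Adding the Lie derivative along a vector field which vanishes on $S$, we arrange that $\dot g_{0\mu}=0$ near $p$. In this gauge the evolution equations express $\partial_t^2\dot g$ through second spatial derivatives and terms of lower order. Their principal part at $p$ is the flat one. So $\dot g-P$ satisfies them up to $O(|x|^{d-1})$, and has initial data $O(|y|^{d+1})$ and $O(|y|^d)$. Induction on the number of time derivatives gives $\dot g-P=O(|x|^{d+1})$.
\end{proof}

\begin{cor}\label{cor:span}
If $u$ has no KIDs and $v\in X$, then $\dot F_v$ maps the smooth solutions of the linearized Einstein equations onto $\mathcal T_v^{\kappa+1}$, where $\mathcal T_v$ is the space of trace-free operators.
\end{cor}
\begin{proof}
Identify vectors with covectors, and extend the metric complex bilinearly. If $v$ is null, choose a null vector $\eta$ with $\la\eta,v\ra=1$ and realize $E_v$ as $\{v,\eta\}^\perp$. Let $z\in E_v\otimes\mathbb C$ be null. If $v$ is not null, then $\dim E_v\ge3$, so there is $e\in E_v\otimes\mathbb C$ orthogonal to $z$ with $\la e,e\ra=-1/\la v,v\ra$. In this case put $\eta=e+v/\la v,v\ra$. In both cases
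\[\la\eta,\eta\ra=\la\eta,z\ra=\la z,z\ra=\la z,v\ra=0,\qquad\la\eta,v\ra=1.\]
So $P=\mathrm{Re}\big(\eta(x)^{j+2}z\otimes z\big)$ is trace-free, divergence-free and annihilated by the wave operator. Hence it solves the flat linearized equations.

A quadratic form that vanishes on the complex null cone is a multiple of the metric. Thus the forms $\mathrm{Re}(z\otimes z)$ span $\mathcal T_v$. Now apply Proposition~\ref{prop:runge} and Lemma~\ref{lem:leading} for $0\le j\le\kappa$.
\end{proof}

\subsection{The genericity result}

\begin{teo}\label{thm:vacuum}
Let $\mathcal C$ be the space of all vacuum data on $\Sigma$ if $\lambda\ne0$, and of those without causal KIDs if $\lambda=0$. There is a dense residual subset of $\mathcal C$ such that, for every $u$ in it:
\begin{itemize}
\item[(a)] $M_u$ has no nonzero Killing field;
\item[(b)] $g_u$ is tame, so that along every geodesic all conjugate and focal instants are isolated and have order at most $\kappa$;
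\item[(c)] along every geodesic the Jacobi operator vanishes only at isolated instants. In particular, the generic condition of Hawking and Penrose holds.
\end{itemize}
\end{teo}
\begin{proof}
The set $\mathcal C_0$ of data without KIDs is open in the space of all vacuum data, so it is a Baire space. It is dense in $\mathcal C$ by Proposition~\ref{prop:kids}. Hence we may work in $\mathcal C_0$, where (a) holds. Call $v$ \emph{good} if it is tame and its Jacobi operator has nonzero $\kappa$-jet. This is an open condition by Lemma~\ref{lem:limit}, and (b) and (c) follow if all nonzero vectors are good.

Let $e_u$ be the normal exponential map of $\Sigma$ in $M_u$, defined on an open subset of $\Sigma\times\R$. It is surjective, since every point is joined to the compact Cauchy surface by a maximizing geodesic. Let $K$ range over a countable basis of closed balls in $\Sigma\times\R$. Let $\mathcal O_K\subset\mathcal C_0$ be the set of $u$ such that $e_u$ is defined on $K$. Let $\mathcal G_K\subset\mathcal O_K$ be the set of $u$ such that all nonzero vectors over $e_u(K)$ are good. Both sets are open by (E3). By ($*$), it suffices to prove that $\mathcal G_K$ is dense in $\mathcal O_K$.

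Fix $u\in\mathcal O_K$, a compact neighborhood $Q$ of $e_u(K)$, and a compact set $C\subset X$ of vectors over $Q$. By Corollary~\ref{cor:span}, there are finitely many linearized solutions $\dot g_i$ whose images under $\dot F_v$ span $\mathcal T_v^{\kappa+1}$ for all $v\in C$. Let $\dot u_i$ be their data on $\Sigma$, and let $u_a$ be the family \eqref{eq:family}. Let $g_a$ be the corresponding family of Einstein metrics given by (E3).

By (E2), $\partial_{a_i}g_a|_{a=0}$ differs from $\dot g_i$ by a Lie derivative. Pulling back by suitable flows, we may assume that they are equal near $Q$. Corollary~\ref{cor:perturb} now gives arbitrarily small $a$ for which all the vectors of $A_aC$ are good. For small $a$, the set $e_{u_a}(K)$ is identified with a subset of the interior of $Q$.

We apply this twice, as in the proof of Theorem~\ref{thm:tame}. The first application gives nearby data $u'$ for which the null vectors over a compact neighborhood of $e_{u'}(K)$ are good. A conical neighborhood of these vectors then stays good under small perturbations. A second application, starting from $u'$, takes care of the remaining compact set of unit vectors. The resulting data lie in $\mathcal G_K$.
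\end{proof}

\section{Final remarks and conjectures}\label{sec:final}

By \cite[Propositions~4.4.2 and 4.4.5]{HE}, part (c) of Theorem~\ref{thm:vacuum} implies that, for generic data, every complete null geodesic has a pair of conjugate points. When $\lambda\le0$ the same holds for every complete timelike geodesic, and the Hawking--Penrose theorem applies without any further assumption.

The constant $\kappa$ in \eqref{eq:kappa} is of order $n^3$, and we do not expect it to be optimal. We conjecture that the optimal bound is quadratic in $n$.

We have not proved the vacuum analogue of Theorem~\ref{thm:simple}. Its proof perturbs the metric along a prescribed arc while leaving the rest of the geodesic untouched, whereas Proposition~\ref{prop:runge} controls only a jet at one point. We conjecture that in a generic vacuum spacetime all the conjugate points along almost every geodesic are simple. We also expect that, for $\lambda=0$, data with a causal KID are limits of data without KIDs; this would remove the exception in Theorem~\ref{thm:vacuum}. Finally, Theorem~\ref{thm:tame} says nothing about the sign of the contribution of a conjugate point to the Maslov index, which is the subject of the second conjecture in \cite{JP}.

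\end{document}
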